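\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}{\stackrel{\mathrm{st}}{\longrightarrow}}
\newcommand{\ucp}{\stackrel{\mathrm{ucp}}{\longrightarrow}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Multipower variation for ambit processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
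\maketitle

\begin{abstract}
We develop the limit theory of multipower variation for
\[
X_t=\int_{\tau(t)-A}g(\tau(t)-z)\,\sigma(z)\,W(\dd z),
\]
where $\tau$ is a curve in space--time, $W$ is white noise and the intermittency $\sigma$ is a predictable field that may depend on $W$. The problem was posed by Barndorff-Nielsen, Corcuera and Podolskij. We prove three theorems for general triangular arrays of stochastic integrals. The law of large numbers, and the stable central limit theorem for quadratic variation, hold under spectral conditions on the kernels that are necessary and sufficient, and they need no modulus of continuity for $\sigma$. A functional stable central limit theorem holds for all multipower variations, with arbitrary non-negative powers, under a bound on the Malliavin derivatives of $\sigma$. For convex ambit sets the limits are explicit and involve averages of $\sigma^2$ over the boundary. As applications we obtain central limit theorems for the nonlinear stochastic wave equation along non-characteristic curves, and for the realised variance of Brownian semistationary processes with arbitrarily rough stationary volatility.
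\end{abstract}

\section{Introduction}

In the ambit model of turbulence \cite{BNS07}, the velocity at a point of space--time is a weighted integral of noise over a region in the past of that point. A probe that moves along a curve $\tau$ in $\R\times\R^d$ records the \emph{ambit process}
\begin{equation}\label{ambit}
X_t=\int_{\tau(t)-A}g(\tau(t)-z)\,\sigma(z)\,W(\dd z).
\end{equation}
Here $A\subset[0,\infty)\times\R^d$ is the ambit set, $g$ is a deterministic kernel and $W$ is white noise. The random field $\sigma$ is the intermittency, and the basic statistical question is what the record $X$ reveals about it.

For $d=0$ and $\tau(t)=t$, (\ref{ambit}) is a Brownian semistationary ($\mathcal{BSS}$) process. Barndorff-Nielsen, Corcuera and Podolskij \cite{BCP11} proved limit theorems for its multipower variations. In their Section~7 they asked for a corresponding theory along curves, and noted that even the choice of filtration is a problem.

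The difficulty is the following. In \cite{BCP11} an increment of the process is essentially determined by the noise in a short time interval, on which $\sigma$ can be frozen. If $A$ has a sharp edge, an increment of (\ref{ambit}) is instead an integral over a thin shell along the whole boundary of $\tau(t)-A$. These shells extend far into the past, and the increments are built up simultaneously. The values of $\sigma$ on one shell may depend on the noise in all the others, including those that belong to later increments. There is in general no time at which $\sigma$ can be frozen to make an increment conditionally Gaussian.

We show that the variations nevertheless behave as if $\sigma$ were independent of $W$. The only filtration we use is that of physical time. For the law of large numbers, and for the central limit theorem for quadratic variation, the answer is complete: if the theorem holds for $\sigma\equiv1$, then it holds for every predictable $\sigma$ with a mild compactness property, and we characterise the kernels for which this happens (Theorems~\ref{th1} and~\ref{th2}). For other powers, dependence between $\sigma$ and $W$ can create a bias. We prove the functional central limit theorem under a condition whose exponent is the one at which this bias appears (Theorem~\ref{th3}). None of these results assumes stationarity, regular variation, or concentration of the kernels at a point.

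Section~\ref{sec2} fixes notation and reviews earlier work. Section~\ref{sec3} contains the theorems for triangular arrays, and Section~\ref{sec4} their explicit form for convex ambit sets. Examples are given in Section~\ref{sec5}, and Section~\ref{sec6} treats confidence intervals and the realised variation ratio. Section~\ref{sec7} concludes. All proofs are in Section~\ref{sec8}.

\section{Multipower variation}\label{sec2}

A \emph{multipower function} on $\R^k$ is a function
\[
f(x)=|x_1|^{p_1}\cdots|x_k|^{p_k},\qquad p_1,\dots,p_k\ge0,\qquad p_+=p_1+\dots+p_k .
\]
With $\Delta_i^nX=X_{i/n}-X_{(i-1)/n}$ and a normalising sequence $c_n$, the associated multipower variation is
\begin{equation}\label{mpv}
V(X,f)^n_t=\frac1n\sum_{i=1}^{[nt]}f\Big(\frac{\Delta_i^nX}{c_n},\dots,\frac{\Delta_{i+k-1}^nX}{c_n}\Big),\qquad t\in[0,1].
\end{equation}
We write $m_f(\Theta)$ for the mean of $f$ under $N(0,\Theta)$. The arrows $\ucp$ and $\st$ denote uniform convergence in probability and stable convergence in law. For $\F$-measurable variables $T_n$ and $\Gamma_n\ge0$ we write $T_n\approx N(0,\Gamma_n)$ if
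\[
E\big[\zeta\big(\ee^{\ii\theta T_n}-\ee^{-\theta^2\Gamma_n/2}\big)\big]\to0
\]
for all $\theta\in\R$ and all bounded $\F$-measurable $\zeta$. If also $\Gamma_n\to\Gamma$ in probability, then $T_n\st\Gamma^{1/2}\mathcal N$. Throughout, $\mathcal N$ is standard normal and independent of $\F$.

For It\^o semimartingales the theory of (\ref{mpv}) is classical, and the central limit theorem for quadratic variation requires no smoothness of the volatility; see \cite{JP12}. For $\mathcal{BSS}$ processes with $g(x)\sim x^{H-1/2}$ at $0$, the central limit theorem of \cite{BCP11} requires $H<1/2$, powers above $1/2$, and a H\"older condition of order above $1/2$ on $\sigma$. G\"artner and Podolskij \cite{GP15} allowed $g$ to have finitely many singularities, for quadratic variation and again with H\"older order above $1/2$.

Less is known for $d\ge1$. Barndorff-Nielsen and Graversen \cite{BNG11} obtained a law of large numbers for the quadratic variation of an ambit process with $d=1$. Pakkanen \cite{Pak14} studied rectangular increments on a planar lattice. He proved a law of large numbers, and a central limit theorem for thinned power variations when the kernels concentrate at one point. Both papers assume that $\sigma$ is independent of $W$; see also the survey \cite{Pod15}. For the stochastic heat equation, whose increments are local, Chong \cite{Ch20,Ch19} proved central limit theorems that cover multiplicative noise, and he pointed out a bias at regularity $1/4$. Liu and Wang \cite{LW23} treat processes controlled by fractional Brownian motion. For the nonlinear wave equation, the convergence of quadratic variations is studied in \cite{AGT22}. We know of no earlier central limit theorem for sharp-edged ambit sets in $d\ge1$ with general $\sigma$ depending on $W$.

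\section{Multipower variation of arrays of stochastic integrals}\label{sec3}

\subsection{Conditions}

Let $d\ge0$, let $Q\subset\R\times\R^d$ be a Borel set, and write $s(z)$ for the time coordinate of $z$. Let $(\Omega,\F,(\F_s)_{s\in\R},P)$ satisfy the usual conditions and carry an $(\F_s)$-white noise $W$ on $Q$ and a predictable field $\sigma$. Integrals are in the sense of It\^o and Walsh \cite{Wa86}. The norm of $L^q(\Omega)$ is $\|\cdot\|_q$.

We are given deterministic kernels $h_i=h_i^n\in L^2(Q;\R^k)$, $1\le i\le n$, with $\sup_{i,n}\|h_i\|_{L^2}<\infty$. Set
\[
Y_i=\int h_i(z)\sigma(z)\,W(\dd z),\qquad \Theta_i=\int h_i(z)h_i(z)^{\top}\sigma(z)^2\,\dd z .
\]
The vectors of normalised increments in (\ref{mpv}) have this form. So do higher-order differences, irregularly sampled increments and increments on lattices. Put
\[
K_n(z,z')=\sum_{i=1}^nh_i(z)\cdot h_i(z'),\qquad R_{ij}=\int|h_i(z)||h_j(z)|\,\dd z .
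\]
The integral operator $K_n$, which we assume to be non-zero, has the same non-zero eigenvalues as the covariance matrix of $(Y_1,\dots,Y_n)$ for $\sigma\equiv1$. Its operator and Hilbert--Schmidt norms are $\|K_n\|_\op$ and $\|K_n\|_\HS$.

The first two theorems use only the following condition on $\sigma$.
\begin{itemize}
\item[(C$_q$)] The set $\{\sigma(z):z\in Q\}$ is relatively compact in $L^q(\Omega)$.
\end{itemize}
It holds, for example, if $Q$ is compact and $\sigma$ is continuous in $L^q$. The third theorem uses two more conditions.
\begin{itemize}
\item[(CLT)] There are $\alpha\in[1,2)$ and $c,C>0$ such that, for all $i$ and all large $n$,
\begin{equation}\label{kern}
\sum_{j=1}^nR_{ij}^\alpha\le C,\qquad \int h_ih_i^\top\dd z\ge cI .
\end{equation}
Moreover (C$_2$) holds, and $0<\inf_Q\sigma\le\sup_Q\sigma<\infty$ almost surely.
\item[(L)] The filtration is generated by $W$ and a $\sigma$-field $\mathcal G$ independent of $W$, and each $\sigma(z)$ is infinitely Malliavin differentiable with respect to $W$. There are $\kappa>1/4$ and deterministic functions $w_i=w_i^n\ge1$ on $Q$ with
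\[
\|h_i/w_i\|_{L^2}\le\eps_n:=Cn^{-\kappa},
\]
such that for all $m\ge0$ and $q\ge2$, uniformly in $z,n,i_1,\dots,i_m$,
\begin{equation}\label{lev}
\int_{Q^m}\|D^m_{y_1,\dots,y_m}\sigma(z)\|_q^2\;w_{i_1}(y_1)^2\cdots w_{i_m}(y_m)^2\,\dd y\le C_{m,q}.
\end{equation}
\end{itemize}
Condition (L) limits the leverage, that is, the influence on $\sigma$ of the noise that drives a single $Y_i$.

\subsection{Limit theorems}

\begin{theorem}\label{th1}
Assume that $\|K_n\|_\op=o(n)$. Let $f$ be continuous with $|f(x)|\le C(1+|x|^p)$, and let \textup{(C$_q$)} hold for some $q\ge2$ with $q>p$. Then
\begin{equation}\label{lln}
\frac1n\sum_{i=1}^{[nt]}\big(f(Y_i)-m_f(\Theta_i)\big)\ucp0 .
\end{equation}
Conversely, if \textup{(\ref{lln})} holds for $\sigma\equiv1$ and $f(x)=|x|^2$, then $\|K_n\|_\op=o(n)$.
\end{theorem}

\begin{theorem}\label{th2}
Define
\[
T_n=\frac1{\|K_n\|_\HS}\sum_{i=1}^n\big(|Y_i|^2-\tr\Theta_i\big),\qquad
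\Gamma_n=\frac2{\|K_n\|_\HS^2}\iint K_n(z,z')^2\sigma(z)^2\sigma(z')^2\,\dd z\,\dd z'.
\]
If $\|K_n\|_\op=o(\|K_n\|_\HS)$, then $T_n\approx N(0,\Gamma_n)$ for every predictable $\sigma$ satisfying \textup{(C$_4$)}. Conversely, if this conclusion holds for $\sigma\equiv1$, then $\|K_n\|_\op=o(\|K_n\|_\HS)$.
\end{theorem}

\begin{remark}\label{rem1}
For unbounded $Q$, Theorem~\ref{th2} remains true if (C$_4$) holds only on bounded sets, provided that $\sup_z\|\sigma(z)\|_4<\infty$ and the probability measures $K_n^2\,\dd z\,\dd z'/\|K_n\|_\HS^2$ are tight.
\end{remark}

For a multipower function $f$ put
\[
S^n(f)_t=\frac1{\sqrt n}\sum_{i=1}^{[nt]}\big(f(Y_i)-m_f(\Theta_i)\big).
\]
Let $W^*$ be a white noise independent of $\F$. A star on a statistic means that $W$ is replaced by $W^*$ while $\sigma$ is kept. Given $\F$, the $Y_i^*$ are jointly Gaussian.

\begin{theorem}\label{th3}
Assume \textup{(CLT)} and \textup{(L)}, and let $f_1,\dots,f_J$ be multipower functions. Then the processes $S^n(f_j)$ are tight in $\mathcal D([0,1])$, with continuous limit points. For every fixed finite linear combination $T_n$ of the variables $S^n(f_j)_t$,
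\[
T_n\approx N\big(0,\var(T_n^*\mid\F)\big).
\]
In particular, if $\cov(S^n(f_j)^*_t,S^n(f_l)^*_{t'}\mid\F)$ converges in probability for all $j,l,t,t'$, then $(S^n(f_j))_{j\le J}$ converges stably in law to a continuous process that is, given $\F$, centred Gaussian with the limiting covariance.
\end{theorem}

\subsection{Discussion of assumptions}\label{sec3.3}

For stationary arrays, the correlation conditions in Theorems~1 and~2 of \cite{BCP11} imply the spectral conditions in our Theorems~\ref{th1} and~\ref{th2}, respectively.

Condition (L) does not restrict the regularity of the part of $\sigma$ that is independent of $W$. It can be checked as follows. Let $Q$ be bounded, $r\in(2,\infty]$ and $1/r+1/r'=1$, and consider:
\begin{itemize}
\item[(M$_r$)] The first sentence of (L) holds, and for all $m\ge0$ and $q\ge2$ the functions $y\mapsto\|D^m_y\sigma(z)\|_q$ are bounded in $L^r(Q^m)$, uniformly in $z$.
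\end{itemize}
Then
\begin{equation}\label{crit}
\text{(M$_r$) and }\ \|h_i\|_{L^{r'}}\le Cn^{-\kappa}\text{ for some }\kappa>1/4\quad\Longrightarrow\quad\text{(L)}.
\end{equation}
Indeed, $w_i=\max\{1,(|h_i|/\eps_n)^{1-r'/2}\}$ satisfies $\|h_i/w_i\|_{L^2}\le\eps_n$ and is bounded in $L^{\bar r}$, where $1/\bar r=1/2-1/r$. H\"older's inequality gives (\ref{lev}). For example, (M$_r$) holds for
\[
\sigma(z)=\sigma_0(z)\exp\Big(\int_{s(y)<s(z)}\ell(z,y)\,W(\dd y)\Big)
\]
if $\sup_z\|\ell(z,\cdot)\|_{L^r}<\infty$ and $\sigma_0$ is $\mathcal G$-measurable with bounded moments of all orders.

\begin{remark}
The exponent $1/4$ marks the onset of a bias, as it does in \cite{NN10,Ch19}. Take $Q=[0,1]$, $h_i=\sqrt n\,1_{((i-1)/n,i/n]}$ and $\sigma(s)=\exp\int_0^s(s-y)^{\gamma-1/2}W(\dd y)$ with $0<\gamma<1/2$. By (\ref{crit}), Theorem~\ref{th3} applies if $\gamma>1/4$. On the other hand, $Y_i^4-6Y_i^2\Theta_i+3\Theta_i^2$ has mean zero, and all Malliavin derivatives of $\sigma$ are non-negative. Two integrations by parts therefore give
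\[
E[Y_i^4-3\Theta_i^2]=6E[\Theta_i(Y_i^2-\Theta_i)]
\ge12\iint_{y'<y}h_i(y)h_i(y')E\big[\sigma(y)\sigma(y')D^2_{y,y'}\Theta_i\big]\dd y\,\dd y'\ge cn^{-2\gamma}.
\]
So for $f(x)=x^4$ and $\gamma\le1/4$ the mean of $S^n(f)_1$ stays away from zero.
\end{remark}

\section{Multipower variation for ambit processes}\label{sec4}

\subsection{Conditions}

Let $d\ge1$. Let $A$ be compact and convex with non-empty interior, and let $g$ be Lipschitz on $\R^{1+d}$. Let $\tau:[0,T]\to\R^{1+d}$, $T>1$, be of class $C^2$. The curve need not move forward in time. Define $X$ by (\ref{ambit}), with the noise living on a compact set $Q$. If $Q$ contains all the sets $\tau(t)-A$, it plays no role; a smaller $Q$ allows for an initial time.

Let $\nu$ be the unit normal of $\partial A$ and $\mathcal H$ its surface measure. Define measures $\pi_t$ on $Q$ and a process $v$ by
\begin{equation}\label{pi}
\pi_t(\psi)=\int_{\partial A}(\psi1_Q)(\tau(t)-y)\,g(y)^2\,|\nu(y)\cdot\tau'(t)|\,\mathcal H(\dd y),\qquad v_t=\pi_t(\sigma^2).
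\end{equation}
We assume:
\begin{itemize}
\item[(A1)] $\inf_t\pi_t(Q)>0$.
\item[(A2)] There is $N_0$ such that, for every $z\in Q$, the set $\{t:\tau(t)-z\in A\}$ has at most $N_0$ connected components.
\item[(A3)] $\pi_t(\tau(t')-\partial A)=0$ whenever $t\ne t'$.
\end{itemize}

\subsection{Limit theorems}

In (\ref{mpv}) we take $c_n=n^{-1/2}$. For multipower functions $f_1,\dots,f_J$ of total degrees $p_+^1,\dots,p_+^J$, and independent standard normal variables $(\eta_i)_{i\in\mathbb Z}$, set
\[
\beta_{jl}=\sum_{|i|<k}\cov\big(f_j(\eta_1,\dots,\eta_k),f_l(\eta_{1+i},\dots,\eta_{k+i})\big).
\]

\begin{theorem}\label{th4}
Assume \textup{(A1)--(A3)}. Let $\sigma$ be predictable, continuous in probability and almost surely bounded on $Q$.
\begin{itemize}
\item[\textup{(i)}] For every multipower function $f$,
\[
V(X,f)^n_t\ucp m_f(I)\int_0^tv_u^{p_+/2}\,\dd u .
\]
\item[\textup{(ii)}] With no further condition on $\sigma$,
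\[
\sqrt n\Big(\sum_{i=1}^n(\Delta_i^nX)^2-\int_0^1v_u\,\dd u\Big)\st\Big(2\int_0^1v_u^2\,\dd u\Big)^{1/2}\mathcal N .
\]
\item[\textup{(iii)}] Suppose also that $\inf_Q\sigma>0$ and that $v$ is H\"older continuous of some order $\gamma>1/4$, almost surely. Suppose that \textup{(M$_r$)} holds for some $r>4$. Then, in $\mathcal D([0,1];\R^J)$,
\[
\sqrt n\Big(V(X,f_j)^n_t-m_{f_j}(I)\int_0^tv_u^{p_+^j/2}\dd u\Big)_{j\le J}\st\int_0^t\Xi_u^{1/2}\,\dd B_u,
\qquad \Xi_u^{jl}=\beta_{jl}\,v_u^{(p_+^j+p_+^l)/2},
\]
where $B$ is a $J$-dimensional Brownian motion independent of $\F$.
\end{itemize}
\end{theorem}

\subsection{Discussion of assumptions}

Suppose that $Q$ contains all the sets $\tau(t)-A$. Then (A1) holds if $\tau'$ does not vanish and $g$ does not vanish on $\partial A$. Also, $v$ inherits H\"older continuity from $\sigma$. Condition (A2) holds for every straight line, and for every polynomial curve when $A$ is semialgebraic.

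Condition (A3) holds if $\tau$ is injective and $A$ is strictly convex. Indeed, the boundaries of two translates of $A$ have the same tangent plane at almost every common point. Equal outer normals contradict strict convexity, and opposite ones force the translates to meet in a single point. If (A3) fails, distant increments can share a positive fraction of their noise, and the covariances need not converge; this also occurs in \cite{GP15}. Theorems~\ref{th1}--\ref{th3} still apply, since (A3) is used only to compute the limiting covariance.

\section{Examples}\label{sec5}

\subsection*{The nonlinear wave equation}

Let $\Phi$ be Lipschitz and $u_0\in\R$. The mild solution of $\partial_s^2u=\partial_x^2u+\Phi(u)\dot W$ on $[0,\infty)\times\R$, started at rest from $u_0$, satisfies
\begin{equation}\label{wave}
u(s,x)=u_0+\frac12\int_0^s\!\!\int_{|x-\xi|\le s-y}\Phi(u(y,\xi))\,W(\dd y,\dd\xi).
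\end{equation}

\begin{corollary}\label{cor1}
Let $\tau(t)=(s_t,x_t)$ be a $C^2$ curve with $s_t>0$ and $|x_t'|\neq|s_t'|$ for all $t$, and let $X_t=u(\tau(t))$. Then the conclusions \textup{(i)} and \textup{(ii)} of Theorem~\ref{th4} hold with
\[
v_t=\frac14\sum_{\pm}|s_t'\pm x_t'|\int_0^{s_t}\Phi\big(u(s_t-y,x_t\pm y)\big)^2\,\dd y .
\]
If $\Phi$ is positive and smooth, with bounded derivatives of all orders $m\ge1$, then conclusion \textup{(iii)} holds as well.
\end{corollary}

This includes observation in time at a fixed site, and observation in space at a fixed time.

\subsection*{$\mathcal{BSS}$ processes with rough volatility}

Theorem~\ref{th2} also gives new results for $d=0$. Let $X_t=\int_{-\infty}^tg(t-s)\sigma_sW(\dd s)$, where $g$ is $C^1$ on $(0,\infty)$, vanishes on $(-\infty,0]$, and satisfies
\[
g(x)\sim x^{H-1/2}\quad(x\downarrow0),\qquad |g(x)|+x|g'(x)|\le Cx^{H-1/2}\ee^{-cx}.
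\]
The gamma kernel, which is the main example in \cite{BCP11}, is of this type. Put $c_n=\|g-g(\cdot-1/n)\|_{L^2}$ and $\rho(j)=\frac12(|j+1|^{2H}-2|j|^{2H}+|j-1|^{2H})$.

\begin{corollary}\label{cor2}
Let $0<H<3/4$. Let $\sigma$ be predictable, stationary and continuous in $L^4$. Assume that, outside a bounded set, the spectral measure of $\sigma^2$ has a density that is $o(1/|\omega|)$ as $|\omega|\to\infty$. Then
\[
\sqrt n\Big(\frac1{nc_n^2}\sum_{i=1}^n(\Delta_i^nX)^2-\int_0^1\sigma_s^2\,\dd s\Big)\st\Big(2\sum_{j\in\mathbb Z}\rho(j)^2\int_0^1\sigma_s^4\,\dd s\Big)^{1/2}\mathcal N .
\]
\end{corollary}

Every spectral density that is eventually monotone is $o(1/|\omega|)$, because it is integrable. Thus $\sigma$ need not be H\"older continuous of any order, and its dependence on the past of $W$ is unrestricted.

\subsection*{Kernels with a point singularity}

Let $d\ge1$, $\bar d=1+d$ and $0<H<3/4$; the value $H=1/3$ corresponds to Kolmogorov scaling. Take $A=[0,\infty)\times\R^d$ and $g=g_0g_1$. Here $g_0\not\equiv0$ is homogeneous of degree $H-\bar d/2$, is $C^1$ away from the origin and vanishes for negative times, while $g_1\in C_c^1$ has $g_1(0)\ne0$. Let $\tau$ be an injective $C^2$ curve with $\tau'\neq0$, let $Q$ be a large ball, and let $c_n=n^{-H}$.

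The kernels $h_i$ are bounded in $L^2$. For $|z-\tau(i/n)|>C/n$ they satisfy $|h_i(z)|\le Cn^{H-1}|z-\tau(i/n)|^{H-1-\bar d/2}$. Integration gives
\[
R_{ij}\le C(1+|i-j|)^{2H-2},\qquad \|h_i\|_{L^{3/2}}\le C(n^{-1/3}+n^{H-1})\log n .
\]
After rescaling by $n$, and as $i/n\to t$, the components of $h_i$ converge in $L^2$ to $k$ distinct translates of one non-zero function. Such translates are linearly independent, so (\ref{kern}) holds. By (\ref{crit}), Theorem~\ref{th3} applies to every continuous positive $\sigma$ that satisfies (M$_3$).

\section{An application}\label{sec6}

In the setting of Theorem~\ref{th4}, part (i) shows that $\frac n3\sum_{i\le n}(\Delta_i^nX)^4$ converges to $\int_0^1v_u^2\,\dd u$. If this limit is almost surely positive, part (ii) gives
\[
\frac{\sum_{i\le n}(\Delta_i^nX)^2-\int_0^1v_u\,\dd u}{\big(\frac23\sum_{i\le n}(\Delta_i^nX)^4\big)^{1/2}}\st\mathcal N .
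\]
This yields confidence intervals for $\int_0^1v_u\,\dd u$ that require no knowledge of $A$, $g$, $\tau$ or the dynamics of $\sigma$.

Next consider the realised variation ratio
\[
RVR^n=\frac\pi2\,\frac{\sum_{i\le n}|\Delta_i^nX||\Delta_{i+1}^nX|}{\sum_{i\le n}(\Delta_i^nX)^2}.
\]
The matrix $\beta$ is the same as for Brownian motion. So under the assumptions of Theorem~\ref{th4}(iii) the delta method gives, with the constant $\vartheta=\pi^2/4+\pi-5$ of the semimartingale case \cite{BS06},
\[
(RVR^n-1)\,\frac{\sum_{i\le n}(\Delta_i^nX)^2}{\big(\frac\vartheta3\sum_{i\le n}(\Delta_i^nX)^4\big)^{1/2}}\st\mathcal N .
\]
The values above one that \cite{BCP11} reports for turbulence data therefore cannot be explained, in the high-frequency limit, by a sharp edge of the ambit set with a Lipschitz kernel. The last display is a test of that model.

\section{Conclusion and outlook}\label{sec7}

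The variations of an ambit process along a curve obey the limit laws that one would compute by treating $\sigma$ as independent of the noise. For a sharp-edged ambit set they measure the boundary average (\ref{pi}) of $\sigma^2$, and not its value at the probe.

Several questions remain. We have not included drift terms or spatially coloured noise. Condition (L) and the H\"older condition of \cite{BCP11} do not contain each other, and it would be useful to have Theorem~\ref{th3} along curves under a H\"older condition alone. Finally, one would like to identify the bias when $\kappa\le1/4$.

\section{Proofs}\label{sec8}

The argument has four parts.
\begin{itemize}
\item[(i)] We approximate $\sigma$ by a predictable field with finitely many possible realisations. On each of finitely many events the statistic is then a Gaussian functional. This proves Theorems~\ref{th1} and~\ref{th2}.
\item[(ii)] We write multipower functions as mixtures of cosines, and expand each centred cosine in Skorohod integrals. Expansions of this kind were used for weighted Hermite variations in \cite{NN10}.
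\item[(iii)] We prove a covariance bound that is uniform in the frequency of the cosine. This is the step that gives all powers.
\item[(iv)] We check the kernel conditions by convex geometry.
\end{itemize}
Constants $c,C$ may change from line to line.

\subsection{Some elements of Malliavin calculus}

For predictable $u$ and $q\ge2$, the Burkholder and Minkowski inequalities give
\begin{equation}\label{bdg}
\Big\|\int u\,\dd W\Big\|_q^2\le C_q\int\|u(z)\|_q^2\,\dd z .
\end{equation}
Let $D$ and $\delta$ be the Malliavin derivative and the Skorohod integral with respect to $W$, extended linearly to complex variables; see \cite[Chapter~1]{Nu06}. Under (L) they act conditionally on $\mathcal G$, and $\delta$ extends the It\^o integral.

For a function $w\ge0$ on $Q$ and $y\in Q^m$, write $w(y)=w(y_1)\cdots w(y_m)$. Set
\[
[F]_{w,q}=\sum_{m=0}^2\Big(\int_{Q^m}\|D_y^mF\|_q^2\,w(y)^2\,\dd y\Big)^{1/2}.
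\]
The Leibniz rule gives $[FG]_{w,q}\le C[F]_{w,2q}[G]_{w,2q}$. We use the product rule and Meyer's inequality in the forms
\begin{gather}
F\delta(u)=\delta(Fu)+\int u(z)D_zF\,\dd z,\label{prod}\\
\|\delta^m(U)\|_q^2\le C_q\int_{Q^m}[U(z)]_{1,q}^2\,\dd z,\qquad m\le2,\ q\ge2,\label{meyer}
\end{gather}
where $\delta^0$ is the identity. For symmetric kernels $U,U'$ of orders $m,m'\le2$, duality and the commutation relation between $D$ and $\delta$ give
\begin{equation}\label{iso}
E[\delta^m(U)\delta^{m'}(U')]=\sum_{l=0}^{m\wedge m'}l!\binom ml\binom{m'}l\int E\big[D^{m'-l}_{y'}U(x,y)\,D_y^{m-l}U'(x,y')\big]\dd x\,\dd y\,\dd y',
\end{equation}
where $x\in Q^l$, $y\in Q^{m-l}$ and $y'\in Q^{m'-l}$.

We also need the second-order Poincar\'e inequality of Nourdin, Peccati and Reinert \cite{NPR09}. It states that for a centred $F\in\mathbb D^{2,4}$ with unit variance, the Wasserstein distance from $F$ to $N(0,1)$ is at most
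\begin{equation}\label{npr}
C\,\big\|\,\|D^2F\|_\op\big\|_4\,\big\|\,\|DF\|_{L^2}\big\|_4 .
\end{equation}

\subsection{Preliminary results}

Call a field \emph{simple} if it has the form $\tilde\sigma=\sum_lF_l1_{Q_l}$, where $(Q_l)$ is a finite Borel partition of $Q$, and $F_l$ takes finitely many values and is $\F_{s_l}$-measurable, with $s_l=\inf_{z\in Q_l}s(z)$. Here $\F_{-\infty}=\bigcap_s\F_s$. For such a field $\int h\tilde\sigma\,\dd W=\sum_lF_lW(h1_{Q_l})$. Hence $\Omega$ splits into finitely many events, on each of which $\tilde\sigma$ equals a bounded deterministic function $\varphi$ and
\begin{equation}\label{atom}
\int h\tilde\sigma\,\dd W=W(h\varphi)\quad\text{a.s., for every }h\in L^2(Q).
\end{equation}

\begin{lemma}\label{lem1}
Under \textup{(C$_q$)}, for each $\eta>0$ there is a simple field with $\sup_z\|\sigma(z)-\tilde\sigma(z)\|_q\le4\eta$. If $|\sigma|\le C$, one can take $|\tilde\sigma|\le C$.
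\end{lemma}

\begin{proof}
Choose a finite Borel partition $(Q_l)$ and variables $G_l$ in the range of $\sigma$ with $\|\sigma(z)-G_l\|_q\le\eta$ on $Q_l$. By adaptedness, $\|E[G_l\mid\F_{s(z)}]-G_l\|_q\le2\eta$ for $z\in Q_l$. Backward martingale convergence and right continuity of the filtration give the same bound for $E[G_l\mid\F_{s_l}]$. Let $F_l$ be a discretisation of this variable.
\end{proof}

\begin{lemma}\label{lem2}
Let $F_n\in\mathbb D^{2,4}$ be centred functionals of $W$ that are invariant under $W\mapsto-W$. Suppose that $\|D^2F_n\|_\HS$ is bounded in $L^4$ and that $\|D^2F_n\|_\op\to0$ in $L^4$. Then $F_n\approx N(0,\var F_n)$.
\end{lemma}

\begin{proof}
By symmetry $E[DF_n]=0$, so the Gaussian Poincar\'e inequality bounds $\|DF_n\|_{L^2}$ in $L^4$. For $h\in L^2(Q)$, the variable $\theta F_n+W(h)$ has variance $\theta^2\var F_n+\|h\|_{L^2}^2$ and second derivative $\theta D^2F_n$. Apply (\ref{npr}) to it; subsequences along which its variance vanishes are trivial. This gives the claim for $\zeta=\ee^{\ii W(h)}$. These variables span a dense subspace of the square-integrable functionals of $W$, and a general $\zeta$ can be replaced by $E[\zeta\mid W]$.
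\end{proof}

\begin{lemma}\label{lem3}
For each multipower function $f$ there are $b_0,\theta_0>0$ and a complex measure $\mu$ on the strip $\{\lambda\in\mathbb C^k:|\im\lambda|\le b_0\}$ such that
\[
f(x)=\int\cos(\lambda\cdot x)\,\mu(\dd\lambda),\qquad\int(1+|\lambda|)^{\theta_0}\,|\mu|(\dd\lambda)<\infty .
\]
\end{lemma}

\begin{proof}
The functions with such a representation form an algebra, by the product formula for cosines. It contains $1$, and it contains $x_l^2=-(\pi\ii)^{-1}\oint_{|\lambda|=2}\lambda^{-3}\cos(\lambda x_l)\,\dd\lambda$. For $0<p<2$ we have
\[
|x_l|^p=C_p\int_0^\infty(1-\cos tx_l)\,t^{-1-p}\,\dd t .
\]
The part $t>1$ has the required form for any $\theta_0<p$. For $t\le1$ insert
\[
1-\cos tx_l=\frac{t^2}{2\pi\ii}\oint_{|\lambda|=2}\frac{1-\cos\lambda x_l}{\lambda^2(\lambda-t)}\,\dd\lambda
\]
and use $\int_0^1t^{1-p}\dd t<\infty$.
\end{proof}

\subsection{Proof of Theorems \ref{th1} and \ref{th2}}

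\begin{proof}[Proof of Theorem \ref{th1}]
We have $m_f(\Theta_i)=E[f(Y_i^*)\mid\F]$, and by (\ref{bdg}) the $Y_i$ and $Y_i^*$ are bounded in $L^q$. For each $\eta>0$, $f$ lies within $\eta(1+|x|^q)$ of a smooth function with compact support, so we may assume that $f$ is such a function. The summands are then bounded, and it suffices to treat a fixed $t$.

Replacing $\sigma$ by $\tilde\sigma$ changes the left side of (\ref{lln}) by at most $C\sup_z\|\sigma(z)-\tilde\sigma(z)\|_2$ in $L^1$. By Lemma~\ref{lem1} and (\ref{atom}) we may thus take $\sigma=\varphi$ deterministic and bounded. The Poincar\'e inequality then gives
\[
\var\Big(\sum_{i\le nt}f(W(h_i\varphi))\Big)\le n\,\|K_n\|_\op\,\sup\varphi^2\,\sup|\nabla f|^2=o(n^2).
\]

For the converse, let $\sigma\equiv1$. Then $\sum_i(|Y_i|^2-\tr\Theta_i)$ lies in the second chaos and has variance $2\|K_n\|_\HS^2$. In a fixed chaos, convergence in probability implies convergence in $L^2$. Hence $\|K_n\|_\op\le\|K_n\|_\HS=o(n)$.
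\end{proof}

\begin{proof}[Proof of Theorem \ref{th2} and Remark \ref{rem1}]
Put $\bar K_n=K_n/\|K_n\|_\HS$. It\^o's formula gives
\[
T_n=2\int\sigma(z)\Big(\int_{s(z')<s(z)}\bar K_n(z,z')\sigma(z')\,W(\dd z')\Big)W(\dd z).
\]
Let $\tilde T_n,\tilde\Gamma_n$ correspond to a simple field $\tilde\sigma$ with $\sup_z\|\tilde\sigma(z)\|_4\le C$. Use (\ref{bdg}) with $q=2$ for the outer integral and with $q=4$ for the inner one. With H\"older's inequality and the symmetry of $\bar K_n$ we obtain
\[
\|T_n-\tilde T_n\|_2^2+\|\Gamma_n-\tilde\Gamma_n\|_1^2\le C\iint\bar K_n(z,z')^2\,\|\sigma(z)-\tilde\sigma(z)\|_4^2\,\dd z\,\dd z' .
\]
By Lemma~\ref{lem1} the right side can be made small uniformly in $n$. In the setting of Remark~\ref{rem1}, take $\tilde\sigma=0$ outside a large ball.

It therefore suffices to treat simple fields. Absorbing the indicators of the events in (\ref{atom}) into $\zeta$, we may take $\sigma=\varphi$ deterministic and bounded. Then $T_n$ has variance $\Gamma_n$, and $D^2_{z,z'}T_n=2\varphi(z)\bar K_n(z,z')\varphi(z')$. Lemma~\ref{lem2} applies.

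Conversely, let $\sigma\equiv1$ and $T_n\to N(0,2)$ in law. All moments converge, by hypercontractivity. So the fourth cumulant $48\tr\bar K_n^4$ tends to zero, and it dominates $\|\bar K_n\|_\op^4$.
\end{proof}

\subsection{A covariance bound that is uniform in the frequency}

Assume (CLT) and (L). Let $\psi$ be smooth with bounded derivatives, equal to the identity on $[1/N,N]$, and with values in a compact subset of $(0,\infty)$. By the chain rule $\psi(\sigma)$ satisfies (CLT) and (L). It coincides with $\sigma$ on an event whose probability tends to one as $N\to\infty$, and on that event all statistics and conditional variances agree. So we may assume that
\[
0<\underline\sigma\le\sigma\le C
\]
with deterministic bounds.

Fix $b_0$. For $\lambda\in\mathbb C^k$ with $|\im\lambda|\le b_0$, put
\[
\Lambda=1+|\lambda|,\qquad Z_i=Z_i(\lambda)=\cos(\lambda\cdot Y_i)-\exp(-\tfrac12\lambda^\top\Theta_i\lambda),\qquad\eps=\eps_n .
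\]
Constants in this subsection do not depend on $n,i,j,\lambda$. Call a function $w$ \emph{admissible for $i$} if $0\le w\le w_j$ for some $j$, and $\|wh_i\|_{L^2}\le1+\|h_i\|_{L^2}$. The constant $1$ is admissible.

\begin{lemma}\label{lem4}
We have $Z_i=\delta^2(U_2^i)+\delta(U_1^i)+U_0^i$, where, for all $q\ge2$ and all $w$ admissible for $i$,
\begin{equation}\label{Ubound}
[U^i_m(z)]_{w,q}\le C_q\Lambda^C\eps^{2-m}\,|h_i(z_1)|\cdots|h_i(z_m)|,\qquad m=0,1,2 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the expansion.} Let $h^\lambda=\lambda\cdot h_i$, and set
\[
M_s=\int_{s(z)\le s}h^\lambda\sigma\,\dd W,\qquad\langle M\rangle_s=\int_{s(z)\le s}(h^\lambda)^2\sigma^2\,\dd z .
\]
Choose deterministic times that split $\int|h_i|^2\dd z$ into $L=\lceil\Lambda^2\rceil$ equal parts. They divide $\R$ into $L$ windows. Let $\underline s(z)$ be the left end of the window that contains $s(z)$. Define
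\begin{align*}
a(s,z)&=\exp\big(-\tfrac12(\langle M\rangle_s-\langle M\rangle_{\underline s(z)})\big)\,1_{\{s(z)<s\}},\\
b(z)&=h^\lambda(z)\sigma(z)\exp\big(\tfrac12(\langle M\rangle_{s(z)}-\langle M\rangle_{\underline s(z)})\big),\qquad \tilde b(z)=b(z)\cos M_{s(z)} .
\end{align*}
Both exponentials are bounded by a constant. For the first this follows from $\re(h^\lambda)^2\ge-b_0^2|h_i|^2$, and for the second from the choice of $L$. For fixed $s$, the exponential in $a(s,z)$ depends on $z$ only through its window. In expressions such as $D_za(s,z)$ the window is held fixed.

By It\^o's formula,
\[
\dd(\ee^{\langle M\rangle/2}\cos M)=-\ee^{\langle M\rangle/2}\sin M\,\dd M,\qquad
\dd(\ee^{\langle M\rangle/2}\sin M)=\ee^{\langle M\rangle/2}\cos M\,\dd M .
\]
Integrate over each window, take the value of $\ee^{\langle M\rangle/2}$ at its left end out of the It\^o integral, and apply (\ref{prod}). With
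\[
\Psi(z)=-b(z)\,a(\infty,z),\qquad\Psi'(z)=-b(z)\,D_za(\infty,z),
\]
we obtain, for every smooth variable $F$,
\begin{align}
Z_i&=\delta\big(\Psi(\cdot)\sin M_{s(\cdot)}\big)+\int\Psi'(z)\sin M_{s(z)}\,\dd z,\label{e1}\\
F\sin M_s&=\delta\big(Fa(s,\cdot)\tilde b(\cdot)\big)+\int D_{z'}\big(Fa(s,z')\big)\,\tilde b(z')\,\dd z'.\label{e2}
\end{align}
Insert (\ref{e2}), with $F=\Psi(z)$ and with $F=\Psi'(z)$, into (\ref{e1}). This gives the expansion, with
\begin{align*}
U^i_2(z,z')&=\Psi(z)\,a(s(z),z')\,\tilde b(z'),\\
U^i_1(z)&=\int D_{y}\big(\Psi(z)a(s(z),y)\big)\,\tilde b(y)\,\dd y+\tilde b(z)\int\Psi'(y)\,a(s(y),z)\,\dd y,\\
U^i_0&=\iint D_{z'}\big(\Psi'(z)a(s(z),z')\big)\,\tilde b(z')\,\dd z'\,\dd z .
\end{align*}
Note that the derivatives in these formulas act on $\sigma$ and $\langle M\rangle$, but not on $M$.

\emph{Step 2: the bounds.} Call a family of variables \emph{good} if it satisfies (\ref{lev}) with constants that grow polynomially in $\Lambda$. Products of good variables are good. By Minkowski's inequality the increments of $\langle M\rangle$ are good, and by the chain rule so are the two bounded exponentials above. For good $F$ we have $[F]_{w,q}\le C\Lambda^C$, because $w\le w_j$. Writing $|h_i|=(|h_i|/w_i)w_i$ and using the Cauchy--Schwarz inequality, we also get
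\begin{equation}\label{contr}
\int_{Q^m}|h_i(z_1)|\cdots|h_i(z_m)|\,[D_z^mF]_{w,q}\,\dd z\le C\Lambda^C\eps^m,\qquad m=1,2 .
\end{equation}
Next, if $\hat y_l$ denotes $y$ with its $l$th coordinate removed,
\begin{equation}\label{DM}
D_y^mM_s=\sum_{l=1}^m1_{\{s(y_l)\le s\}}h^\lambda(y_l)D^{m-1}_{\hat y_l}\sigma(y_l)+\int_{s(z)\le s}h^\lambda(z)D^m_y\sigma(z)\,W(\dd z).
\end{equation}
By (\ref{bdg}), (\ref{lev}) and admissibility, $[M_s]_{w,q}\le C\Lambda$. The martingale $\im M$ has bounded bracket, so $\cos M_s$ and $\sin M_s$ are bounded in every $L^q$. Hence $[\tilde b(z)]_{w,q}\le C\Lambda^C|h_i(z)|$.

Since $b(z)$ is $h^\lambda(z)$ times a good variable, (\ref{Ubound}) follows for $m=2$. For $m=1$, split each $y$-integral into the $L$ windows and use (\ref{contr}). For $m=0$, split both integrals into windows. The derivative $D_{z'}$ falls either on $D_za(\infty,z)$ or on a good factor. In the first case use (\ref{contr}) with $m=2$. In the second, use it with $m=1$, first in $z'$ and then in $z$. These bounds also justify the use of (\ref{prod}) and the exchange of $\delta$ with the $z$-integral.
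\end{proof}

\begin{lemma}\label{lem5}
$|E[Z_i\overline{Z_j}]|\le C\Lambda^{C}(R_{ij}^2+\eps^4)$.
\end{lemma}

\begin{proof}
Write $R=R_{ij}$. Define $w=0$ where $h_j=0$, and elsewhere
\[
w^{-2}=(R+\eps)\frac{|h_i|}{|h_j|}+w_j^{-2}.
\]
Then $w\le w_j$ and $\int w^2|h_i|^2\le R/(R+\eps)$, so $w$ is admissible for $i$. Moreover
\begin{equation}\label{wb}
\int_{h_j\ne0}|h_j|^2w^{-2}\,\dd z\le(R+\eps)R+\eps^2\le(R+\eps)^2 .
\end{equation}
Define $w'$ in the same way, with $i$ and $j$ exchanged.

Since $\overline{Z_j(\lambda)}=Z_j(\bar\lambda)$, we can expand both factors by Lemma~\ref{lem4}. Symmetrise the kernels, which preserves (\ref{Ubound}), and apply (\ref{iso}). Consider the term with orders $m,m'$ and $l$ common variables. Its integrand vanishes unless $h_i\neq0$ at all coordinates of $y$ and $h_j\ne0$ at all coordinates of $y'$. On that set it is at most
\[
\Big(\|D^{m'-l}_{y'}U^i_m(x,y)\|_2\,\frac{w(y')}{w'(y)}\Big)\Big(\|D_y^{m-l}U^j_{m'}(x,y')\|_2\,\frac{w'(y)}{w(y')}\Big).
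\]
Apply the Cauchy--Schwarz inequality in $(y,y')$, then (\ref{Ubound}) and (\ref{wb}), and finally integrate in $x$. The term is at most
\[
C\Lambda^C\eps^{4-m-m'}R^l(R+\eps)^{m+m'-2l}\le C\Lambda^CR^l(R+\eps)^{4-2l}.
\]
As $R\le C$, this is at most $C\Lambda^C(R^2+\eps^4)$ for $l=0,1,2$.
\end{proof}

\begin{lemma}\label{lem6}
Let $c$ be the constant in \textup{(\ref{kern})}. If $R_{ij}\le c/2$, then $|E[Z_i\overline{Z_j}]|\le C_m(\Lambda^{-m}+\eps^m)$ for every $m\ge1$.
\end{lemma}

\begin{proof}
The $Z_i$ are bounded in every $L^q$, so we may assume $|\re\lambda|\ge1$. By (\ref{kern}), the term $\exp(-\frac12\lambda^\top\Theta_i\lambda)$ decays faster than any power of $\Lambda$. After expanding the cosines, it remains to bound expressions
\[
E[G\ee^{\ii tN}],\qquad N=\int e\,\sigma\,\dd W,\qquad te=\re\lambda\cdot(\pm h_i\pm h_j),\qquad\|e\|_{L^2}=1 ,
\]
where $G=\exp(\pm\im\lambda\cdot Y_i\pm\im\lambda\cdot Y_j)$ and $t>0$. We have $t^2\ge(2c-2R_{ij})|\re\lambda|^2\ge c|\re\lambda|^2$, and so $|e|\le C(|h_i|+|h_j|)$. By (\ref{DM}), $N$ and $G$ are bounded in every Malliavin--Sobolev space.

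Consider
\[
N'=\langle DN,e\rangle=\int e^2\sigma\,\dd z+\int e(z)\langle D\sigma(z),e\rangle\,W(\dd z).
\]
The first term is at least $\underline\sigma$. By (L) and (\ref{bdg}), the second is $O(\eps)$ in every $L^q$. Let $\chi$ be smooth, equal to $0$ below $\underline\sigma/4$ and to $1$ above $\underline\sigma/2$. Markov's inequality gives $E|G(1-\chi(N'))|\le C_m\eps^m$.

Put $G_0=G\chi(N')$ and $G_{l+1}=\delta(eG_l/N')$. Each $G_l$ vanishes on $\{N'<\underline\sigma/4\}$ and is bounded in every Malliavin--Sobolev space. Since $\langle D\ee^{\ii tN},e\rangle=\ii tN'\ee^{\ii tN}$, duality gives
\[
E[G_0\ee^{\ii tN}]=(\ii t)^{-m}E[G_m\ee^{\ii tN}]=O(\Lambda^{-m}).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem7}
For $I\subset\{1,\dots,n\}$ and deterministic $\phi_i\in\mathbb C$ with $|\phi_i|\le1$,
\[
\Big\|\sum_{i\in I}\phi_iZ_i\Big\|_2\le C|I|^{1/2},\qquad\Big\|\sum_{i\in I}\phi_iZ_i\Big\|_4\le C\Lambda^C|I|^{1/2}.
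\]
\end{lemma}

\begin{proof}
Choose $\theta>0$ with $2(1-\theta)\ge\alpha$ and $4\kappa(1-\theta)\ge1$. Put $\omega=R_{ij}^2+\eps^4$. We claim that
\begin{equation}\label{unif}
|E[Z_i\overline{Z_j}]|\le C\omega^{1-\theta}\le C(R_{ij}^\alpha+n^{-1}).
\end{equation}
This is trivial if $R_{ij}>c/2$. Otherwise let $\Lambda^{C_1}$ be the factor in Lemma~\ref{lem5}. If $\Lambda^{C_1}\le\omega^{-\theta}$, that lemma gives the claim. If not, then $\Lambda^{-1}\le\omega^{\theta/C_1}$ and $\eps\le\omega^{1/4}$, and Lemma~\ref{lem6} with large $m$ gives it. Summing (\ref{unif}) and using (\ref{kern}) proves the $L^2$ bound.

By (\ref{meyer}) and Lemma~\ref{lem4} with $w=1$, the $L^4$ norm is at most
\begin{equation}\label{three}
C\Lambda^C\Big\{\Big(\sum_{i,j\in I}R_{ij}^2\Big)^{1/2}+\eps\Big(\sum_{i,j\in I}R_{ij}\Big)^{1/2}+\eps^2|I|\Big\}
\le C\Lambda^C\big\{|I|^{1/2}+\eps|I|^{3/4}+\eps^2|I|\big\}.
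\end{equation}
Since $\eps\le Cn^{-1/4}$, the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{th3}}

\emph{Step 1: tightness.} By Lemma~\ref{lem3} and Fubini's theorem,
\[
f(Y_i)-m_f(\Theta_i)=\int Z_i(\lambda)\,\mu(\dd\lambda).
\]
Interpolating between the two bounds in Lemma~\ref{lem7}, we find $q>2$ with $\|\sum_{i\in I}Z_i\|_q\le C\Lambda^{\theta_0}|I|^{1/2}$. Integration against $|\mu|$ gives $\|S^n(f)_t-S^n(f)_{t'}\|_q\le C|t-t'|^{1/2}$ at grid points. By Kolmogorov's criterion the polygonal interpolations are tight in $C([0,1])$. This proves the first assertion.

\emph{Step 2: bounded frequencies.} A linear combination as in the theorem has the form
\[
T_n=n^{-1/2}\re\int\sum_i\phi_i(\lambda)Z_i(\lambda)\,\bar\mu(\dd\lambda),
\]
where $\bar\mu$ is a fixed finite positive measure and the $\phi_i$ are deterministic with $|\phi_i|\le1$. It suffices to prove the claim for approximations $\tilde T_n$ for which $\limsup_n(\|T_n-\tilde T_n\|_2+\|T_n^*-\tilde T_n^*\|_2)$ is arbitrarily small, since the conditional standard deviations are then close in $L^2$ as well. All estimates below apply equally to $W^*$, because (L) holds for $W^*$ with $\mathcal G=\F$ and vanishing derivatives.

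By the $L^2$ bound in Lemma~\ref{lem7}, we may restrict $\bar\mu$ to a compact set. From now on constants may depend on this set. Write
\[
Z_i=a_i\xi_i,\qquad a_i=\exp(-\tfrac12\lambda^\top\Theta_i\lambda),\qquad\xi_i=a_i^{-1}\cos(\lambda\cdot Y_i)-1 .
\]

\emph{Step 3: finitely many weights.} The variables $\lambda^\top\Theta_i\lambda$ lie in a fixed multiple of the closed absolutely convex hull of $\{\sigma(z)^2:z\in Q\}$. By (C$_2$) and Mazur's theorem, this set is compact in $L^2$. So the family of all $a_i$, over all $n,i,\lambda$, is totally bounded in $L^2$. Given $\eta>0$, choose a finite $\eta$-net within the family. Let $\tilde a_i$ be the first point of the net within distance $\eta$ of $a_i$. This choice is deterministic.

The variables $F_i=a_i-\tilde a_i$ are good, with constants independent of $\eta$. The chaos expansion gives $\|F_i\|_{\mathbb D^{2,2}}^2\le C\|F_i\|_2\|F_i\|_{\mathbb D^{4,2}}\le C\eta$. By H\"older's inequality,
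\[
[F_i]_{1,4}\le C[F_i]_{1,2}^{1/3}[F_i]_{1,8}^{2/3}\le C\eta^{1/6}.
\]
As $\lambda$ is bounded, the proof of Lemma~\ref{lem4} works with a single window. In that case $a(\infty,z)=a_i$. Replacing this factor by $F_i$ in $\Psi$ and $\Psi'$ gives the same expansion for $F_i\xi_i$. The bounds (\ref{Ubound}) persist, and the bound on $[U_2^i]_{1,2}$ gains the factor $[F_i]_{1,4}$. As in (\ref{three}),
\[
n^{-1/2}\Big\|\sum_i\phi_iF_i\xi_i\Big\|_2\le C\big(\eta^{1/6}+\eps n^{1/4}+\eps^2n^{1/2}\big).
\]
Since $\kappa>1/4$, we may replace $a_i$ by $\tilde a_i$ in the product $a_i\xi_i$.

\emph{Step 4: simple volatility.} Fix the net. By It\^o's formula,
\[
\xi_i=-\int h^\lambda(z)\sigma(z)\Big(\int_{s(z')<s(z)}h^\lambda(z')\sigma(z')\,\ee^{\langle M\rangle_{s(z')}/2}\cos M_{s(z')}\,W(\dd z')\Big)W(\dd z).
\]
Let $\tilde\xi_i$ be the same variable for a simple field with $|\tilde\sigma|\le C$, and put $\eta'=\sup_z\|\sigma(z)-\tilde\sigma(z)\|_4$. Passing to $\tilde\sigma$ changes $\ee^{\langle M\rangle_s/2}\cos M_s$ by at most $C\eta'$ in $L^2$. We also have
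\begin{equation}\label{hs}
\iint\Big(\sum_i|h_i(z)||h_i(z')|\Big)^2\dd z\,\dd z'=\sum_{i,j}R_{ij}^2\le Cn .
\end{equation}
Two applications of (\ref{bdg}) therefore give, for every $I$,
\[
\Big\|\sum_{i\in I}\phi_i\xi_i\Big\|_2\le C\sqrt n,\qquad\Big\|\sum_{i\in I}\phi_i(\xi_i-\tilde\xi_i)\Big\|_2\le C\eta'\sqrt n .
\]
Group the indices according to the point of the net assigned to them. The net is finite and its points are bounded variables. So we may replace $\xi_i$ by $\tilde\xi_i$, using Lemma~\ref{lem1}, and replace each point of the net by a uniformly close variable with finitely many values.

\emph{Step 5: the Gaussian limit.} Now $\Omega$ splits into finitely many events that do not depend on $n$, on each of which the approximation equals
\[
F_n=n^{-1/2}\sum_if_{n,i}(W(h_i\varphi)).
\]
Here $\varphi$ is deterministic and bounded, each summand is centred, and the $f_{n,i}$ are deterministic even functions with $|\nabla^2f_{n,i}(x)|\le C\ee^{b_0|x|}$. On the same event the starred approximation has conditional variance $\var F_n$.

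By Minkowski's inequality and (\ref{hs}), $\|D^2F_n\|_\HS$ is bounded in $L^4$. Moreover,
\[
\|D^2F_n\|_\op\le Cn^{-1/2}\|K_n\|_\op\max_i\ee^{b_0|W(h_i\varphi)|},\qquad\|K_n\|_\op\le\max_i\sum_jR_{ij}\le Cn^{1-1/\alpha}.
\]
The maximum of the exponentials is $O(n^{1/q})$ in $L^4$ for every $q$. Since $\alpha<2$, we get $\|D^2F_n\|_\op\to0$ in $L^4$. Lemma~\ref{lem2}, with the indicator of the event absorbed into $\zeta$, proves the second assertion. The last assertion follows from the first two. \qed

\subsection{Proof of Theorem \ref{th4}}

We have $\sqrt n\Delta_i^nX=\int e_i\sigma\,\dd W$, where
\[
e_i(z)=\sqrt n\,\big\{(g1_A)(\tau(\tfrac in)-z)-(g1_A)(\tau(\tfrac{i-1}n)-z)\big\}1_Q(z).
\]
Put $h_i=(e_i,\dots,e_{i+k-1})$ and $\varrho_{ij}=\int|e_ie_j|\,\dd z$.

\begin{lemma}\label{lem8}
Under \textup{(A2)} the following hold.
\begin{itemize}
\item[\textup{(a)}] $\big|\int e_i^2\psi\,\dd z-n\int_{(i-1)/n}^{i/n}\pi_t(\psi)\,\dd t\big|\le C\sup|\psi|/n$ for bounded Borel $\psi$.
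\item[\textup{(b)}] $\sum_j\varrho_{ij}\le C$ and $\|e_i\|_{L^{r'}}\le Cn^{1/r-1/2}$.
\item[\textup{(c)}] $\varrho_{ij}\le C/n$ for $0<|i-j|\le k$.
\item[\textup{(d)}] If \textup{(A3)} holds, then $n^{-1}\sum_{i\ne j}\varrho_{ij}^2\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
For an interval $I=[t,t']$, let $E_I$ be the symmetric difference of $\tau(t)-A$ and $\tau(t')-A$. Let $N_I(z)$ be the number of $u\in I$ with $\tau(u)-z\in\partial A$. Clearly $N_I\ge1_{E_I}$. The area formula for the map $(u,y)\mapsto\tau(u)-y$ gives
\begin{equation}\label{area}
\int\psi N_I\,\dd z=\int_I\int_{\partial A}\psi(\tau(u)-y)\,|\nu(y)\cdot\tau'(u)|\,\mathcal H(\dd y)\,\dd u .
\end{equation}
We first show that
\begin{equation}\label{double}
\int(N_I-1_{E_I})\,\dd z\le C|I|^2 .
\end{equation}
Let $x=\tau(t')-\tau(t)$. By (\ref{area}), $\int N_I=\int_{\partial A}|\nu\cdot x|\,\dd\mathcal H+O(|I|^2)$, so we may assume $x\ne0$. Let $\Pi$ be the projection of $A$ on $x^\perp$, and let $\ell(y)$ be the length of the chord of $A$ above $y\in\Pi$. Then
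\[
\int_{\partial A}|\nu\cdot x|\,\dd\mathcal H=2|x||\Pi|,\qquad|E_I|=2\int_\Pi\min(|x|,\ell(y))\,\dd y .
\]
The function $\ell$ is concave, and its maximum is at least twice the inradius of $A$. So for small $|x|$ the set $\{\ell\ge|x|\}$ contains a homothetic copy of $\Pi$ with ratio $1-C|x|$. Hence $|\{\ell<|x|\}|\le C|x|$, and (\ref{double}) follows.

Write $E_i$ for the set $E_I$ of the $i$th sampling interval. Then $|E_i|\le C/n$. On $Q\cap E_i$ we have $e_i(z)^2=ng(\tau(i/n)-z)^2+O(1)$, and off $E_i$ we have $|e_i|\le Cn^{-1/2}$. Part (a) now follows from (\ref{double}), (\ref{area}) and the Lipschitz continuity of $g$. The same bounds give the estimate of $\|e_i\|_{L^{r'}}$, as well as
\[
\varrho_{ij}\le C\big(n|E_i\cap E_j\cap Q|+n^{-1}\big).
\]
By (A2), $\sum_i1_{E_i}\le2N_0$ on $Q$. This proves (b).

Let $I$ be a union of consecutive sampling intervals. Almost every $z$ lies in at most $N_I(z)$ of the corresponding sets $E_i$. Summing over distinct pairs of these intervals, we get from (\ref{double})
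\[
\sum_{i\ne j}|E_i\cap E_j\cap Q|\le2N_0\int(N_I-1)_+\,\dd z\le C|I|^2 .
\]
This proves (c). Covering $[0,T]$ by $O(1/\eta)$ overlapping intervals of length $O(\eta)$, it also gives
\[
\limsup_n\frac1n\sum_{0<|i-j|\le\eta n}\varrho_{ij}\le C\eta .
\]
In view of (b), part (d) follows once we show that $\max_{|i-j|>\eta n}\varrho_{ij}\to0$. By compactness it suffices to consider sequences with $i/n\to t$ and $j/n\to t'\ne t$. Let $\mathcal U$ be the closed $\eta'$-neighbourhood of $\tau(t')-\partial A$. Eventually $E_j\subset\mathcal U$, and then
\[
\varrho_{ij}\le C\Big(\int_{\mathcal U}e_i^2\,\dd z\Big)^{1/2}+Cn^{-1/2}.
\]
Since $\mathcal U\cap Q$ is closed, $u\mapsto\pi_u(\mathcal U)$ is upper semicontinuous. By (a), $\limsup\varrho_{ij}\le C\pi_t(\mathcal U)^{1/2}$. By (A3) this tends to zero as $\eta'\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
By truncation we may assume in (i) and (ii) that $\sigma$ is bounded. Then (C$_q$) holds for all $q$. Put $\bar v_i=n\int_{(i-1)/n}^{i/n}v_u\,\dd u$. Lemma~\ref{lem8} gives $\|K_n\|_\op\le\max_i\sum_jR_{ij}\le C$ and, pathwise,
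\begin{equation}\label{theta}
\Theta_i=\operatorname{diag}(\bar v_i,\dots,\bar v_{i+k-1})+O(1/n).
\end{equation}
By Lebesgue's differentiation theorem, $\bar v_{[nt]+l}\to v_t$ for almost every $t$ and each fixed $l$. Since $m_f$ is continuous, (i) follows from Theorem~\ref{th1}.

For (ii) take $k=1$. By Lemma~\ref{lem8}(d),
\[
\frac1n\iint K_n(z,z')^2\sigma(z)^2\sigma(z')^2\,\dd z\,\dd z'=\frac1n\sum_{i,j}\Big(\int e_ie_j\sigma^2\,\dd z\Big)^2\to\int_0^1v_u^2\,\dd u .
\]
The case $\sigma\equiv1$, together with (A1), shows that $\|K_n\|_\HS^2/n$ has a positive limit. Also $n^{-1}\sum_i\Theta_i=\int_0^1v_u\,\dd u+O(1/n)$. Theorem~\ref{th2} gives (ii).

For (iii), condition (\ref{kern}) holds with $\alpha=1$ by (A1) and Lemma~\ref{lem8}. Condition (C$_2$) follows from the moment bounds in (M$_r$) and continuity in probability. Condition (L) follows from (\ref{crit}), because $1/2-1/r>1/4$. So Theorem~\ref{th3} applies, and it remains to compute the centring and the covariance. We argue pathwise, using that $v$ is bounded away from $0$ and $\infty$.

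The function $m_f$ is smooth on positive definite matrices. For $p_+>0$, Taylor's formula gives
\[
\prod_{l=1}^k\bar v_{i+l-1}^{\,p_l/2}=\sum_{l=1}^k\frac{p_l}{p_+}\,\bar v_{i+l-1}^{\,p_+/2}+O(n^{-2\gamma}),\qquad
\bar v_i^{\,p_+/2}=n\int_{(i-1)/n}^{i/n}v_u^{p_+/2}\dd u+O(n^{-2\gamma}),
\]
because in both cases the linear terms cancel. With (\ref{theta}) we obtain, uniformly in $t$,
\[
\frac1n\sum_{i\le nt}m_f(\Theta_i)-m_f(I)\int_0^tv_u^{p_+/2}\dd u=O(n^{-2\gamma}+n^{-1})=o(n^{-1/2}).
\]

The correlation between even functions of two jointly Gaussian vectors is at most the square of their largest canonical correlation. This is seen by expanding in Hermite polynomials of the canonical variables. Hence
\[
|\cov(f_j(Y_i^*),f_l(Y_{i'}^*)\mid\F)|\le CR_{ii'}^2 ,
\]
with a finite random constant. By Lemma~\ref{lem8}(d), the pairs with $|i-i'|\ge k$ contribute $o(n)$ in total. For $|i-i'|<k$, the normalised increments involved have conditional covariance matrix $v_{i/n}I+o(1)$, uniformly in $i$. Therefore
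\[
\cov\big(S^n(f_j)_t^*,S^n(f_l)_{t'}^*\mid\F\big)\to\int_0^{t\wedge t'}\Xi_u^{jl}\,\dd u ,
\]
which proves (iii).
\end{proof}

\subsection{Proof of Corollaries \ref{cor1} and \ref{cor2}}

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $Q$ be the part in $\{s\ge0\}$ of a backward light cone that contains the curve. Take $g=1/2$, $\sigma=\Phi(u)$ and $A=\{(y,\xi):|\xi|\le y\le\bar s\}$ with $\bar s>\max_ts_t$. Then $X-u_0$ has the form (\ref{ambit}). The base of $\tau(t)-A$ lies outside $Q$, and (\ref{pi}) gives (A1) and the stated formula for $v$. The functions $s_t+x_t$ and $s_t-x_t$ are strictly monotone, which gives (A3), and (A2) with $N_0=1$. The solution $u$ is locally H\"older continuous of every order below $1/2$ \cite{Wa86}, and hence so is $v$. Thus (i) and (ii) hold.

If $\Phi$ is smooth with bounded derivatives, then $u(z)$ is infinitely Malliavin differentiable \cite{CN88}. Differentiate (\ref{wave}) $m$ times, as in (\ref{DM}). The result is a linear equation for $D_y^mu$ with a bounded kernel. Its inhomogeneous part is built from $\Phi(u)$, bounded factors and derivatives of $u$ of order below $m$. Induction, (\ref{bdg}) and Gronwall's lemma give $\sup_{y,z}\|D_y^mu(z)\|_q<\infty$. So (M$_\infty$) holds. If $\Phi>0$, then $\inf_Q\sigma>0$ by continuity, and (iii) follows.
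\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Here $h_i(s)=\sqrt n\,G_n(i-ns)$, where
\[
G_n(x)=\frac{g(x/n)-g((x-1)/n)}{c_n\sqrt n},\qquad\|G_n\|_{L^2}=1 .
\]
By dominated convergence, $c_n\sim Cn^{-H}$ and $G_n$ converges in $L^2$ to a multiple of $x_+^{H-1/2}-(x-1)_+^{H-1/2}$, the kernel of fractional Gaussian noise. Also $|G_n(x)|\le Cx^{H-3/2}$ for $x\ge2$. Fix $H'$ with $\max(H,1/2)<H'<3/4$. Then $R_{ij}\le C(1+|i-j|)^{2H'-2}$. So $\|K_n\|_\op=o(\sqrt n)$, while $\|K_n\|_\HS^2\ge n$.

In $n^{-1}K_n^2=n^{-1}\sum_{i,j}(h_ih_j)\otimes(h_ih_j)$, the terms with $i-j=l$ form a measure of total variation at most $C(1+|l|)^{4H'-4}$, which is summable in $l$. This measure converges weakly to $\rho(l)^2$ times the uniform distribution on the diagonal of $[0,1]^2$. Theorem~\ref{th2} and Remark~\ref{rem1} now give the assertion with the centring $n^{-1}\sum_i\Theta_i$.

It remains to show that $n^{-1}\sum_i\Theta_i-\int_0^1\sigma_s^2\,\dd s$, which has mean zero, has variance $o(1/n)$. This variance is the integral of $|\psi_n(\omega/n)d_n(\omega)-d_\infty(\omega)|^2$ against the spectral measure of $\sigma^2$, where
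\[
\psi_n(\omega)=\int\ee^{-\ii\omega x}G_n(x)^2\,\dd x,\qquad d_n(\omega)=\frac1n\sum_{j=1}^n\ee^{\ii\omega j/n},\qquad d_\infty(\omega)=\int_0^1\ee^{\ii\omega t}\,\dd t .
\]
Choose $\theta$ with $1/2<\theta<\min(1,2-2H)$. The tail bound on $G_n$ gives $|\psi_n(\omega)-1|\le C|\omega|^\theta$. For $|\omega|\le\pi n$ we have $|d_n|\le C/(1+|\omega|)$ and $|d_n-d_\infty|\le C/n$. So this range contributes $O(n^{-2\theta})$.

For $|\omega|>\pi n$ we have $|d_\infty|^2\le Cn^{-2}$. The bound $\|g(\cdot+x)-g\|_{L^2}\le C|x|^H$ carries over to $G_n$, and therefore
\[
|\psi_n(\omega)|\le\tfrac12\|G_n^2(\cdot+\pi/\omega)-G_n^2\|_{L^1}\le C|\omega|^{-H}.
\]
On the band $|\omega-2\pi nl|\le\pi n$, with $l\ne0$, we have $\int|d_n|^2\dd\omega=2\pi$. The spectral density there is at most $o(1)/(n|l|)$, uniformly in $l$. These bands thus contribute $o(1/n)\sum_{l\ne0}|l|^{-1-2H}=o(1/n)$.
\end{proof}

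\end{document}
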